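\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}

\title{Real first integrals of homogeneous Hamiltonian systems: Morales--Ramis conditions for real degrees and a classification for irrational degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a homogeneous potential of real degree $\beta$ near a ray on which its angular part has a negative critical value. Using McGehee's coordinates, we show that real-meromorphic first integrals extend to the complex homothetic orbits. Hence the Morales--Ramis conditions are necessary for real-meromorphic integrability, for real degrees and any number of degrees of freedom. For $\beta\le-1$, $\beta\ne-2$, we show that a negative local minimum already excludes integrability unless the force is central, and that this range is optimal. For irrational $\beta$ and two degrees of freedom, we show that an additional real-analytic first integral exists if and only if the system separates in polar, Cartesian or parabolic coordinates.
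\end{abstract}

\section{INTRODUCTION}

Consider a Hamiltonian system
\[ \dot\bq=\frac{\partial H}{\partial\bp},\qquad \dot\bp=-\frac{\partial H}{\partial\bq} \]
with $n\ge2$ degrees of freedom. A function $F$ with $\{F,H\}=0$ is a first integral. The system is integrable if it has commuting first integrals $F_1=H,F_2,\dots,F_n$ whose differentials are independent on an open dense set. This notion depends on the class of functions allowed. We call a function real-meromorphic if it is locally a quotient of real-analytic functions.

Ziglin \cite{Z82} showed that the monodromy of variational equations obstructs complex-meromorphic first integrals, and Yoshida \cite{Y87} applied this to homogeneous potentials. Morales-Ruiz and Ramis \cite{MR1,MR2} used differential Galois theory to obtain a discrete table of necessary conditions for integer degrees. The table was extended to rational degrees in \cite{MP}. Combot \cite{C1,C2} classified the integrable planar potentials of negative integer degree that are analytic off the origin. All these results assume that the first integrals are meromorphic in a complex domain. Real first integrals were excluded for some particular systems by Ziglin \cite{Z97} and Audin \cite{A}.

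We consider
\begin{equation}\label{ham}
H=\tfrac12\|\bp\|^2+U(\bq),\qquad U(\lambda\bq)=\lambda^\beta U(\bq)\quad(\lambda>0),
\end{equation}
where $\beta\in\R\setminus\{0\}$ and $U$ is real-analytic on a connected open cone in $\R^n\setminus\{\mathbf 0\}$. Let $V$ be the restriction of $U$ to the unit sphere. For $n=2$ and $\beta\neq-2$, Shibayama \cite{S} used McGehee's blow-up \cite{Mc} to exclude additional real-meromorphic first integrals under the following assumptions:
\begin{itemize}
\item[(S1)] $V<0$ on an interval whose endpoints are nondegenerate local maxima of $V$, and whose interior contains exactly one critical point $\theta_0$;
\item[(S2)] $V''(\theta_0)>-\frac18(\beta+2)^2V(\theta_0)$.
\end{itemize}
He noted that his criterion allows real degrees and real first integrals, while the Morales--Ramis table gives sharper conditions and allows any $n$. Our first aim is a theorem with all four features.

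Throughout the paper $\bc$ is a critical point of $V$ with $V(\bc)<0$. The half-plane
\[ \Pi=\{(\bp,\bq)=(y\bc,r\bc)\mid y\in\R,\ r>0\} \]
is invariant. ``Near $\Pi$'' means on some connected neighbourhood of $\Pi$ in the real phase space. Let $\mu_1,\dots,\mu_{n-1}$ be the eigenvalues of the Hessian of $V$ at $\bc$, and put
\[ \Delta_j=\frac1{2|\beta|}\sqrt{(\beta+2)^2+\frac{8\mu_j}{V(\bc)}}. \]
We write $\langle x\rangle$ for the distance from a real number $x$ to $\Z$.

\begin{theorem}\label{th1}
Suppose that $2/\beta$ is not an odd integer, and that \eqref{ham} is integrable near $\Pi$ with real-meromorphic first integrals. Then each $\Delta_j$ is real and satisfies one of the following conditions:
\begin{enumerate}
\item $\langle\Delta_j\rangle+\langle1/\beta\rangle=\frac12$;
\item $\langle\Delta_j\rangle=\frac12$;
\item up to order, $(\langle\Delta_j\rangle,\langle1/\beta\rangle)$ is one of
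$(\frac13,\frac13)$, $(\frac13,\frac14)$, $(\frac13,\frac15)$, $(\frac13,\frac25)$, $(\frac15,\frac25)$.
\end{enumerate}
\end{theorem}

Assumption (S2) says that $\Delta_1$ is not real. So in these degrees a single negative critical point replaces (S1), and the half-line of values of $V''/V$ left undecided by (S2) shrinks to a discrete set. The next two theorems settle the remaining values for two large sets of degrees.

\begin{theorem}\label{th2}
Let $\beta\le-1$, $\beta\ne-2$, and let $\bc$ be a local minimum of $V$, possibly degenerate. If $V$ is not constant, then \eqref{ham} is not integrable near $\Pi$ with real-meromorphic first integrals.
\end{theorem}

\begin{theorem}\label{th3}
Let $n=2$ and let $\beta$ be irrational. There is a real-analytic first integral near $\Pi$ independent of $H$ if and only if, after a rotation, $U$ is one of
\begin{equation}\label{list}
c\,r^\beta,\qquad c_1|q_1|^\beta+c_2|q_2|^\beta,\qquad
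\frac{c_+(r+q_1)^{\beta+1}+c_-(r-q_1)^{\beta+1}}{r},
\end{equation}
where $r=\|\bq\|$ and the coefficients are real constants.
\end{theorem}

The potentials \eqref{list} are classical; see \cite{H}. With $L=q_1p_2-q_2p_1$, they have for every $\beta$ the respective first integrals
\begin{equation}\label{ints}
L,\qquad \tfrac12p_1^2+c_1|q_1|^\beta,\qquad Lp_2+\frac{q_2^2}{r}\bigl(c_-(r-q_1)^\beta-c_+(r+q_1)^\beta\bigr).
\end{equation}
For irrational $\beta$, differentiation shows that in the last two families $V$ has at most one critical point on each interval of analyticity. This gives the following.

\begin{corollary}
Let $n=2$ and let $\beta$ be irrational. Suppose that $V$ is non-constant and analytic on an interval containing two critical points, and is negative at one of them. Then there is no real-analytic first integral independent of $H$.
\end{corollary}

In particular, (S2) can be deleted from Shibayama's theorem for every irrational $\beta$, and for every $\beta\le-1$ other than $-2$.

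\begin{remark}
The range in Theorem \ref{th2} is optimal. For $\beta=-2$ every planar system is integrable. For $\beta>-1$, the function $V=-(1+\cos\theta)^{\beta+1}$ has a strict negative minimum at $\theta=0$ and belongs to \eqref{list}.
\end{remark}

\begin{remark}
The assumption $V(\bc)<0$ cannot be dropped. Let $\beta<0$ and $V>0$ on the whole sphere. Solutions exist for all time, and
\[ \frac d{dt}(\bq\cdot\bp)=\|\bp\|^2-\beta U\ge\min(2,|\beta|)H>0 . \]
So each solution crosses $\{\bq\cdot\bp=0\}$ exactly once, transversally. The components of $\bq/\|\bq\|$ at the crossing are commuting real-analytic first integrals, and the system is integrable for every such $V$.
\end{remark}

\begin{remark}
We prove nothing for $\beta=0$ or when $2/\beta$ is an odd integer, so in the latter degrees \cite{S} is not superseded. For rational $\beta>-1$ we obtain the necessary conditions of Theorem \ref{th1}, but no classification.
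\end{remark}

Section 2 introduces McGehee's coordinates and proves an extension lemma. Sections 3, 4 and 5 prove the three theorems. Section 6 treats the two examples of \cite{S}, and Section 7 compares our results with earlier criteria.

\section{MCGEHEE'S COORDINATES AND EXTENSION OF FIRST INTEGRALS}

After rescaling $\bp$ and $t$ we may assume $V(\bc)=-\frac12$. Take normal coordinates $\theta\in\R^{n-1}$ on the sphere at $\bc$ that diagonalize the Hessian of $V$. Let $(p_r,L)$ be the momenta conjugate to $(r,\theta)$. Then
\[ H=\frac{p_r^2}2+\frac{|L|_\theta^2}{2r^2}+r^\beta V(\theta),\qquad |L|_\theta^2=|L|^2+O(|\theta|^2|L|^2). \]
Put
\[ r=e^\sigma,\quad p_r=r^{\beta/2}v,\quad L=r^{1+\beta/2}w,\quad dt=r^{1-\beta/2}d\tau,\quad K=\tfrac12|w|_\theta^2+V(\theta). \]
Then $H=e^{\beta\sigma}(v^2/2+K)$, and in the time $\tau$ the equations are
\begin{equation}\label{mcg}
\begin{aligned}
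\sigma'&=v, & v'&=-\tfrac\beta2v^2+|w|_\theta^2-\beta V,\\
\theta'&=\partial_wK, & w'&=-\bigl(1+\tfrac\beta2\bigr)vw-\partial_\theta K.
\end{aligned}
\end{equation}
Write $\zeta=(\theta,w)$. For every real $\beta$ these formulas define, up to the change of time, a holomorphic Hamiltonian system for $(\sigma,v)\in\C^2$ and small complex $\zeta$.

The plane $\zeta=0$ is invariant, and its real part is $\Pi$. On it,
\[ v'=\tfrac\beta2(1-v^2),\qquad m:=-2H=e^{\beta\sigma}(1-v^2). \]
The lines $v=\pm1$ are the homothetic orbits of zero energy. For $m_0>0$ let
\[ \Omega=\{(\sigma,v,\zeta)\mid (\sigma,v)\in\C^2,\ \zeta=0,\ |m|<m_0\}. \]

\begin{lemma}\label{ext}
Let $F$ be a real-meromorphic first integral near $\Pi$. If $m_0$ is small, there is a meromorphic first integral on a complex neighbourhood of $\Omega$ that agrees with $F$ near the real points of $\Omega$ with $|v|<1$. It is holomorphic if $F$ is analytic.
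\end{lemma}

\begin{proof}
Let $\Omega_+=\Omega\cap\{v\notin(-\infty,-1]\}$. On this set put $b=\beta\sigma+2\log(1+v)$, with the principal logarithm. Since $me^{-b}=(1-v)/(1+v)$, the functions $(m,b)$ are global coordinates, and
\[ \Omega_+=\{|m|<m_0,\ me^{-b}\notin(-\infty,-1]\},\qquad m'=0,\quad b'=\beta. \]
Let $m_0<1$. Each complex orbit in $\Omega_+$ is the $b$-plane with a discrete family of horizontal half-lines removed (none if $m=0$). It is connected and simply connected, and it meets the disc $\{b=0\}$ exactly once.

The centre of this disc is a real point of $\Pi$. So for small $m_0$ the complexification of $F$ is meromorphic near the whole disc. The flow continues the germ of a first integral along any path in an orbit. By simple connectivity the result does not depend on the path, and the germs at neighbouring points agree. We obtain a meromorphic first integral $F_+$ near $\Omega_+$. A real point of $\Omega$ with $|v|<1$ is joined to the disc by a real orbit in $\Pi\cap\Omega_+$, so $F_+=F$ near such points.

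Exchanging $v$ and $-v$ gives $F_-$ near $\Omega_-=\Omega\cap\{v\notin[1,\infty)\}$. The set $\Omega_+\cap\Omega_-$ is connected, because it is a family of half-planes in $\sigma$ over the doubly slit $v$-plane. It contains the real points above, so $F_+=F_-$ near it. Finally $\Omega_+\cup\Omega_-=\Omega$.
\end{proof}

For $0<m<m_0$ we denote by $\Gamma$ the complex orbit $\{e^{\beta\sigma}(1-v^2)=m\}$ in $\Omega$. The projection $v:\Gamma\to\C\setminus\{\pm1\}$ is a regular covering. Its deck group is generated by
\[ T:\sigma\mapsto\sigma+2\pi i/\beta . \]

\section{PROOF OF THEOREM 1}

We use two published results.

\paragraph{The Morales--Ramis theorem \cite{MR1}.}
If a holomorphic Hamiltonian system is integrable with meromorphic first integrals on a connected neighbourhood of a non-stationary complex orbit, then the differential Galois group of the variational equation along that orbit has abelian identity component. In particular, the monodromy group has an abelian subgroup of finite index.

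\paragraph{Kimura's theorem \cite{K}, with one exponent difference equal to $\frac12$.}
Suppose that a Riemann equation with exponent differences $\frac12,x,y$ has a Galois group with solvable identity component. Then one of $x+y$, $x-y$, $x$, $y$ lies in $\frac12+\Z$, or else $x,y$ are real and $(\langle x\rangle,\langle y\rangle)$ is, up to order, one of the five pairs in Theorem \ref{th1}.

\medskip
By Lemma \ref{ext} the first integrals extend to a neighbourhood of $\Gamma$. They remain independent and commuting by analytic continuation. The normal variational equation along $\Gamma$ splits into the blocks
\[ \theta_j'=w_j,\qquad w_j'=-(1+\tfrac\beta2)vw_j-\mu_j\theta_j. \]
With $v$ as the independent variable, a block becomes
\begin{equation}\label{nve}
(1-v^2)\frac{d^2\theta_j}{dv^2}+\Bigl(\frac2\beta-1\Bigr)v\frac{d\theta_j}{dv}+\frac{4\mu_j}{\beta^2(1-v^2)}\theta_j=0.
\end{equation}
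The exponents at $v=\pm1$ are the roots of $s^2-(\frac12+\frac1\beta)s+\mu_j/\beta^2$, and their difference is $\Delta_j$. At infinity the solutions behave like $1$ and $v^{2/\beta}$. In the variable $v^2$, equation \eqref{nve} is therefore a Riemann equation with exponent differences $\frac12,\Delta_j,\frac1\beta$.

Let $G$ be the Zariski closure of the monodromy group of \eqref{nve} on $\C\setminus\{\pm1\}$. Let $G_\Gamma$ be the closure of the monodromy group along $\Gamma$. The covering $\Gamma\to\C\setminus\{\pm1\}$ is cyclic, so $G_\Gamma$ contains the commutator subgroup of $G$. The identity component $G_\Gamma^0$ is abelian by the Morales--Ramis theorem. The connected group $[G^0,G^0]$ lies in $G_\Gamma^0$, so $G^0$ is solvable.

The Galois group of the Riemann equation is the closure of its monodromy group, and contains $G$ with index at most two. Hence Kimura's theorem applies. Since $1/\beta\notin\frac12+\Z$, it gives conditions 1--3. \qed

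\section{PROOF OF THEOREM 2}

Suppose that the system is integrable. Since $\mu_j\ge0$ and $-1\le1/\beta<0$, Theorem \ref{th1} gives
\[ 0\le\Delta_j\le\Bigl|\frac12+\frac1\beta\Bigr|=\frac12-\langle1/\beta\rangle . \]
Each of conditions 1--3 implies $\langle\Delta_j\rangle+\langle1/\beta\rangle\ge\frac12$. So the upper bound is attained, and every $\mu_j$ vanishes. Thus
\[ V=-\tfrac12+Q(\theta)+O(|\theta|^{N+1}), \]
where $Q\neq0$ is a real homogeneous polynomial of degree $N\ge3$.

Consider the section $\Sigma=\{v=0,\ H=-m/2\}$ near its real point on $\Gamma$. It has canonical coordinates $(\theta,L)$. For all but countably many $m\in(0,m_0)$, the integrals $F_2,\dots,F_n$ restrict to independent commuting meromorphic germs $f_2,\dots,f_n$ on $\Sigma$. Fix such an $m$. Each loop in $\Gamma$ defines a holonomy map, which is a symplectic germ on $\Sigma$ preserving every $f_j$. The next lemma is a form of the higher-order theorem of \cite{MRS}.

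\begin{lemma}\label{comm}
Any two holonomy maps with unipotent linear parts commute.
\end{lemma}

\begin{proof}
Such a map is $\exp Z$ for a formal vector field $Z$, and the Taylor coefficients of $\exp tZ$ are polynomials in $t$. The symplectic form $\omega$ and the $f_j$ are preserved for integer $t$, hence for all $t$. So $Z$ is Hamiltonian and $Zf_j=0$.

Over the fraction field of formal power series, the Hamiltonian fields of the $f_j$ span a Lagrangian subspace. The field $Z$ is $\omega$-orthogonal to this subspace, so it belongs to it. Two such fields satisfy $\omega(Z,Z')=0$, and therefore $[Z,Z']=0$.
\end{proof}

\paragraph{The case $\beta\ne-1$.}
On the energy level take $v$ as the independent variable. Along a fixed path, $r$ and $dt/dv$ differ from their values on $\Gamma$ by $O(|L|^2+|\theta|^N)$. In terms of the functions $r$ and $t$ of $\Gamma$ we get
\[ \dot\theta=r^{-2}L+O\bigl(|L|(|\theta|^2+|L|^2)\bigr),\qquad
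\dot L=-r^\beta\nabla Q(\theta)+O\bigl(|\theta|^N+|\theta||L|^2\bigr). \]
Every holonomy map thus has unipotent linear part. Replace $(\theta,L)$ by $(\delta^2\theta,\delta^NL)$. The holonomy of a loop $\gamma$ becomes $\mathrm{id}+\delta^{N-2}Z_\gamma+O(\delta^{N-1})$, where $Z_\gamma$ has the Hamiltonian
\[ \tfrac12A_\gamma|L|^2+C_\gamma Q(\theta),\qquad A_\gamma=\int_\gamma r^{-2}dt,\quad C_\gamma=\int_\gamma r^\beta dt . \]
By Lemma \ref{comm} the fields $Z_\gamma$ commute. Since $L\cdot\nabla Q$ is not constant, $A_\gamma C_{\gamma'}-A_{\gamma'}C_\gamma=0$ for all loops $\gamma,\gamma'$.

Put $\alpha=\frac12+\frac1\beta$. In the present range $2\alpha\notin\Z$. On $\Gamma$,
\[ r^{-2}dt=\tfrac2\beta m^{-\alpha}(1-v^2)^{\alpha-1}dv,\qquad r^\beta dt=\tfrac2\beta m^{\alpha}(1-v^2)^{-\alpha-1}dv. \]
We use the loops of Combot \cite{C2}. For $j=\pm1$, let $\gamma_j$ start at $v=0$ and wind $j$ times around $1$, then $-j$ times around $-1$. It is closed in $\Gamma$. With $\mathrm B$ the beta function,
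\[ \int_{\gamma_j}(1-v^2)^{\alpha-1}dv=(1-e^{2\pi ij\alpha})\,\mathrm B(\alpha,\tfrac12). \]
This follows by collapsing the loop when $\operatorname{Re}\alpha>0$, and by analytic continuation in general. Both numbers $\mathrm B(\pm\alpha,\frac12)$ are finite and nonzero. Hence $A_{\gamma_1}C_{\gamma_{-1}}-A_{\gamma_{-1}}C_{\gamma_1}$ is a nonzero multiple of
\[ (1-e^{2\pi i\alpha})^2(1-e^{-4\pi i\alpha})\ne0, \]
which is a contradiction.

\paragraph{The case $\beta=-1$.}
Put $v=\sin\psi$. On $\Gamma$ we have
\[ r=m^{-1}\cos^2\psi,\qquad r^{-1}dt=-2m^{-1/2}d\psi. \]
The solutions of the normal variational equation are $\theta+\kappa L\tan\psi$, where $\kappa=-2\sqrt m$.

The two paths from $\psi=0$ to $\psi=\pi$ that pass just above and just below $\pi/2$ are closed in the variables $(r,p_r)$. The Hamiltonian is single-valued in $r$, so they define symplectic germs $g_+$ and $g_-$ in the coordinates $(\theta,L)$. Along these paths $\sigma$ changes by $-2\pi i$ and $2\pi i$ respectively. Thus $g_+g_-$ and $g_-g_+$ are holonomy maps of loops in $\Gamma$.

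If $V$ were constant, $g_\pm$ would be the identity. Indeed, the angular momentum and the Laplace--Runge--Lenz vector are single-valued, and their components provide coordinates on $\Sigma$. By first-order perturbation, $g_\pm$ is the identity plus a Hamiltonian field of degree $N-1$ plus higher terms. The Hamiltonian of this field is
\[ -2m^{-1/2}\int_0^\pi Q(\theta+\kappa L\tan\psi)\,d\psi=-2\pi m^{-1/2}Q(z_\pm),\qquad z_\pm=\theta\pm i\kappa L, \]
as one sees by moving the path to $\pm i\infty$. The bracket $\{Q(z_+),Q(z_-)\}$ is a nonzero multiple of $\nabla Q(z_+)\cdot\nabla Q(z_-)$.

By Lemma \ref{comm}, $g_+g_-$ commutes with the commutator $(g_-g_+)(g_+g_-)^{-1}$. Taking lowest-order terms,
\[ \{Q(z_+)+Q(z_-),\ \nabla Q(z_+)\cdot\nabla Q(z_-)\}=0, \]
that is,
\[ Q''(z_-)[\nabla Q(z_+),\nabla Q(z_+)]=Q''(z_+)[\nabla Q(z_-),\nabla Q(z_-)]. \]
The two sides have degrees $2N-2$ and $N-2$ in $z_+$, so both vanish. Take $z_+=z_-=z$, where $z$ maximizes $|Q|$ on the real unit sphere. Then $\nabla Q(z)=NQ(z)z$, and the left side equals $N^3(N-1)Q(z)^3\ne0$. This contradiction completes the proof. \qed

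\section{PROOF OF THEOREM 3}

The ``if'' part follows from \eqref{ints}. For the converse, we first find a first integral polynomial in $\bp$. Its leading term gives a linear differential equation for $U$, and we then examine the singular points of that equation. In this section $n=2$ and $\beta$ is irrational.

\subsection{First integrals polynomial in the momenta}

Let $X=\bp\cdot\partial_\bq$ and $Y=\bq\cdot\partial_\bp$. Let $F_j$ denote a homogeneous polynomial of degree $j$ in $\bp$, with $F_j=0$ for $j<0$. The sum $F_d+F_{d-2}+\cdots$ is a first integral if and only if
\begin{equation}\label{rec}
XF_d=0,\qquad XF_{d-2l}=\nabla U\cdot\partial_\bp F_{d-2l+2}\quad(l\ge1).
\end{equation}
It is classical that the solutions of $XF_d=0$ are the polynomials in $L,p_1,p_2$ (see \cite{H}). This also holds for formal power series in $\bq$.

Let $P\neq0$ be a homogeneous polynomial in $\bp$ of degree $e$, and let $d=a+e$. We call $(U,L^aP)$ \emph{admissible} if \eqref{rec} has a solution with $F_d=L^aP$ and with $F_{d-2l}$ homogeneous of degree $a+l\beta$ in $\bq$. Complex potentials are allowed here.

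If $G$ is homogeneous of degree $\delta$ in $\bq$ and a homogeneous polynomial of degree $j$ in $\bp$, then
\[ Y^{k+1}XG=XY^{k+1}G+(k+1)(\delta-j+k)Y^kG,\qquad Y^{j+1}G=0. \]
If $\delta\notin\Z$, descending induction on $k$ gives $G=\sum_kc_kX^kY^{k+1}(XG)$, with constants depending only on $\delta$ and $j$. We conclude:
\begin{itemize}
\item[$(*)$] Each $F_{d-2l}$ is given by a universal formula. It is linear in $F_d$, and it is a homogeneous differential polynomial of degree $l$ in $U$ with coefficients polynomial in $(\bp,\bq)$. So admissibility is a system of differential polynomial identities, each homogeneous in $U$.
\end{itemize}
In particular, admissibility is preserved by analytic continuation and by complex rotations. We call $P$ \emph{radial} if it is a constant times a power of $\|\bp\|^2$. If $F_d$ is radial, then by $(*)$ the first integral is a constant times a power of $H$.

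\begin{lemma}\label{poly}
Suppose that there is a real-analytic first integral near $\Pi$ independent of $H$. Then $(U,L^aP)$ is admissible for some real $P$, where either $a=1$, or $a=0$ and $P$ is not radial.
\end{lemma}

\begin{proof}
\emph{Step 1: a formal first integral with a single exponent.}
Extend the first integral $F$ by Lemma \ref{ext}. On $\Omega$ it is a holomorphic function of $m$. After subtracting a function of $H$, we have $F|_\Omega=0$ and $F\not\equiv0$.

On the section $\{v=0\}$ use the coordinates $\zeta$ and $s=\beta\sigma+\log(-2K)$, so that $e^s=-2H$. Follow the orbits while $v$ makes one positive turn around $1$. Then $s$ changes to $s-2\pi i$, and $\zeta$ changes to $M(\zeta)$. The germ $M$ does not depend on $s$, because $\sigma$ is absent from the equations for $(v,\zeta)$. Hence
\[ (TF)(s,\zeta)=F(s+2\pi i,\zeta)=F(s,M(\zeta)). \]
Let $\chi_N$ be the characteristic polynomial of composition with $M$ on $N$-jets. The first integral $\chi_N(T)F$ is $O(|\zeta|^{N+1})$ on the section, and hence along all of $\Omega$.

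So each Taylor coefficient of $F$ in $\zeta$ is a finite sum of terms $e^{\rho\sigma}\sigma^jg(\sigma,v)$, with $g$ holomorphic on $\Omega$ and $Tg=g$. Each $g$ has a Laurent expansion in $e^{\beta\sigma}$ whose coefficients are entire in $v$. Such expansions are unique and can be differentiated termwise. Collecting the terms with one exponent, we obtain a nonzero formal first integral
\[ \Phi=e^{\rho\sigma}\sum_{j+k\ge1}f_{jk}(\sigma,v)\theta^jw^k, \]
where each $f_{jk}$ is polynomial in $\sigma$ and entire in $v$.

Write the vector field \eqref{mcg} as $D=D_0+D_1$, where
\begin{align*}
D_0&=v\partial_\sigma+w\partial_\theta-\tfrac\beta2v^2\partial_v-(1+\tfrac\beta2)vw\partial_w,\\
D_1&=w^2\partial_v-\beta V\partial_v-V'\partial_w.
\end{align*}
We claim that each $f_{jk}$ is polynomial in $v$, and we argue by induction on $j+k$. The coefficients with $j+k=N$ form a vector $y(v)$, and $D\Phi=0$ gives
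\[ (1-v^2)\frac{dy}{dv}=(A+vB)y+(\text{a polynomial}) \]
with constant matrices $A,B$. Thus $y$ has polynomial growth. Being entire, it is a polynomial.

\emph{Step 2: the degree in the momenta is bounded.}
Give $\theta^jw^kv^l$ the order $j+k$ and the degree $k+l$. Let $d_N$ be the largest degree among the terms of $\Phi$ of order at most $N$. Among the terms of degree $d_N$, let $\Phi^*$ be the sum of those of least order.

The operator $D_0$ preserves the order and raises the degree by one. The operator $w^2\partial_v$ raises the order by two and the degree by one. The rest of $D_1$ lowers the degree and does not lower the order. Therefore $D_0\Phi^*=0$.

In $\Phi^*$ take the smallest power $w^k$ and then the largest power of $\sigma$. This gives
\begin{equation}\label{weight}
\rho=k+\tfrac12\beta d_N .
\end{equation}
Since $\beta$ is irrational, $\rho$ determines $k=:a$ and $d_N=:d$. So $\Phi$ is a polynomial of degree exactly $d$ in $(v,w)$.

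The part of degree $d$ is annihilated by $X$, so it is polynomial in $\bq$ and contains no powers of $\sigma$. Then $(\partial_\sigma-\rho)\Phi$ is a formal first integral of the same kind and of degree less than $d$. By \eqref{weight} it vanishes. Hence $\Phi=r^\rho\Psi(\theta,v,w)$, and its leading part is $L^aP$. The parts whose degree differs from $d$ by an odd number form a first integral by themselves, and they vanish by \eqref{weight} as well.

By $(*)$ the series converges, and $(U,L^aP)$ is admissible. Taking real or imaginary parts, we may assume that $P$ is real. If $a=0$, then $P$ is not radial, because $\Phi$ vanishes on $\Pi$.

\emph{Step 3: reduction of $a\ge1$ to $a=1$.}
Let $\mathcal K$ be the field of real-meromorphic germs in $\theta$. Let $\Psi_0$ be the square-free part of $\Psi$ in $\mathcal K[v,w]$. Its leading form divides that of $\Psi$ and is divisible by $w$. After multiplication by an element of $\mathcal K$, this form corresponds to $L^{a_0}P_0(\bp)$, with $a_0\ge1$ and $P_0$ real. Let $d_0$ be its degree and put $\rho_0=a_0+\beta d_0/2$.

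Since $D\Psi=-\rho v\Psi$, the polynomial $\Psi_0$ divides $D\Psi_0$. So $D(r^{\rho_0}\Psi_0)$ equals $r^{\rho_0}\Psi_0$ times a polynomial of degree at most one in $(v,w)$. The linear part of this factor is zero, because $X(L^{a_0}P_0)=0$. Its constant part is zero, because $\Psi_0$ is even or odd in $(v,w)$. Hence $(U,L^{a_0}P_0)$ is admissible.

Regard $\Psi_0$ as a polynomial in $w$ over the Puiseux series in $1/v$, with coefficients in the algebraic closure of $\mathcal K$. Its roots are simple. The leading form shows that exactly $a_0$ of them are $o(v)$. For each root $\psi$, the factor $w-\psi$ divides $D(w-\psi)$, that is,
\[ (1+\tfrac\beta2)v\psi+V'+\psi\psi_\theta+(\psi^2-\tfrac\beta2v^2-\beta V)\psi_v=0. \]
Suppose that two roots of size $o(v)$ differ by $g(\theta)v^\nu+\cdots$, with $g\ne0$ and $\nu\in\Q$. Subtracting the two equations and taking the coefficient of $v^{\nu+1}$ gives $\nu=1+2/\beta$, which is irrational. Therefore $a_0=1$.
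\end{proof}

\subsection{A linear equation for the potential}

Fix $a$ and $P$ as in Lemma \ref{poly}. Define
\[ \mathcal T\Bigl(\sum g_{jk}(\bq)p_1^jp_2^k\Bigr)=\sum\partial_2^j(-\partial_1)^kg_{jk}. \]
Then $\mathcal TX=0$. If $G$ is homogeneous of degree $\delta$ in $\bq$, then $\mathcal T(LG)=-(\delta+2)\mathcal TG$. Put
\[ R(\bk)=P(k_2,-k_1),\qquad R_\phi=k_1\partial_{k_2}R-k_2\partial_{k_1}R. \]
Applying $\mathcal T$ to the equation $l=1$ of \eqref{rec} gives
\begin{align}
R_\phi(\partial)U&=0 &&(a=0),\label{lin0}\\
R(\partial)U_\theta&=(\beta+1)R_\phi(\partial)U &&(a=1).\label{lin1}
\end{align}
For linear coordinates $(\ell,\ell')$ write $U=\ell'^\beta u(x)$ with $x=\ell/\ell'$. Then \eqref{lin0} and \eqref{lin1} are ordinary differential equations of order $d$ on the projective line of complex directions.

Put $\xi=q_1+iq_2$ and $\eta=q_1-iq_2$. The directions $\xi=0$ and $\eta=0$ are called isotropic. Any other direction can be moved to $q_2=0$ by a complex rotation.

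If $a=0$, then $R_\phi\ne0$. Let $\bk_j$ represent its distinct zeros. Put $\ell_j=\bk_j\cdot\bq$, and complete it to coordinates $(\ell_j,\ell_j')$. The functions $\ell_j^{\beta-l}\ell_j'^{\,l}$, with $l$ less than the multiplicity of $\bk_j$, are $d$ independent solutions of \eqref{lin0}. Hence
\begin{equation}\label{sum}
U=\sum_jU_j,\qquad U_j=\ell_j^\beta\cdot(\text{a polynomial in }\ell_j'/\ell_j).
\end{equation}

If $a=1$, we compute the indicial polynomials of \eqref{lin1}. Write $[s]_k=s(s-1)\cdots(s-k+1)$. At $q_2=0$ let $\nu$ be the multiplicity of the factor $p_2$ in $P$. The point is ordinary if $\nu=0$. Otherwise, substituting $q_1^{\beta-s}q_2^s$ gives
\[ [s]_{e-\nu+1}\,[\beta-s]_{\nu-1}\,\bigl((\nu+1)(\beta+1)-s\bigr). \]
At $\xi=0$ let $j$ be the highest power of $\partial_\xi$ in $R(\partial)$. Substituting $\xi^s\eta^{\beta-s}$ gives
\[ [s]_j\,[\beta-s]_{e-j}\,\bigl(2s-\beta+(2j-e)(\beta+1)\bigr). \]
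The direction $\eta=0$ is symmetric. These polynomials have degree $e+1=d$, so the equation is Fuchsian.

In both cases, every branch of $U$ near any direction is a finite sum
\begin{equation}\label{branch}
\ell'^\beta\sum_{y,k}x^{y\beta}(\log x)^kh_{y,k}(x),\qquad y\in\Q,
\end{equation}
with convergent Puiseux series $h_{y,k}$. At a non-isotropic direction the $y$ are integers and the $h_{y,k}$ are Laurent series.

Choose the largest or the smallest $y$ that occurs, and then the largest $k$. We call $\ell'^\beta x^{y\beta}h_{y,k}$ an \emph{extreme part} of the branch. The functions $x^{y\beta}(\log x)^k$ are linearly independent over Puiseux series. So by the homogeneity in $(*)$, an extreme part is again admissible with the same $L^aP$.

\begin{lemma}\label{sing}
Let $U^*$ be an extreme part, and let $s$ be its lowest exponent in $x$.
\begin{enumerate}
\item Suppose that the direction is $q_2=0$ and that $s$ is irrational. If $a=0$, then $s=\beta$. If $a=1$, then $P$ is $p_2^\nu$ times a radial polynomial, and $\nu s=(\nu+1)\beta+2$.
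\item Suppose that the direction is isotropic. If $s$ is irrational, then $P$ is radial. If $P$ is radial, so that $a=1$, then $s=\beta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Here $x=q_2/q_1$ and $U^*=q_1^\beta x^sh(x)$, with $h$ holomorphic and $h(0)\ne0$. By $(*)$, $F_{d-2l}$ is $q_1^{a+l\beta}x^{ls}$ times a Laurent series in $x$.

These series have no poles. Indeed, by induction the right side of \eqref{rec} is $O(x^{ls-1})$, while $p_2\partial_2$ lowers any irrational exponent by exactly one. So, with $E=p_2^2/2+U^*$, the first integral has the form
\[ q_1^a\sum_{k\ge0}x^k\Phi_k(p_1,p_2,E) \]
with polynomials $\Phi_k$. Since $s$ is irrational, we may treat $x$ and $U^*$ as independent variables. The equations of motion give
\begin{gather*}
q_1\dot x=p_2-xp_1,\qquad q_1\dot p_2=-U^*\bigl(s/x+O(1)\bigr),\\
q_1\dot p_1=-U^*\bigl(\beta-s+O(x)\bigr),\qquad \dot E=-p_1\dot p_1.
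\end{gather*}
At order $x^{-1}$ we find $\Phi_0=\Phi_0(p_1,E)$. The leading term then gives $\Phi_0(p_1,p_2^2/2)=p_2^aP$. With $\mathcal D=p_1\partial_E-\partial_{p_1}$, order $x^0$ gives
\[ ap_1\Phi_0+(\beta-s)U^*\mathcal D\Phi_0+p_2\Phi_1-sU^*\partial_{p_2}\Phi_1=0,\qquad U^*=E-p_2^2/2. \]
If $\Phi_1$ has degree $k$ in $p_2$, the last two terms together have degree $k+1$, since $1+sk/2\ne0$. So $k\le1$, and the part odd in $p_2$ shows that $\Phi_1=b(p_1,E)p_2$. Comparing coefficients of $U^*$,
\[ ap_1\Phi_0+2Eb=0,\qquad(\beta-s)\mathcal D\Phi_0=(s+2)b. \]
Hence
\[ a(s+2)p_1\Phi_0=2(s-\beta)E\,\mathcal D\Phi_0. \]
The functions annihilated by $\mathcal D$ are the functions of $p_1^2/2+E$. If $a=0$ and $s\ne\beta$, then $P$ would be radial, which is excluded. If $a=1$, then $s\ne\beta$, and by homogeneity
\[ \Phi_0=cE^\kappa(p_1^2/2+E)^j,\qquad\kappa=\frac{s+2}{2(s-\beta)}. \]
As $\Phi_0$ is a polynomial, $\kappa$ and $j$ are nonnegative integers. The claim follows with $\nu=2\kappa-1$.

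2. Let the direction be $\xi=0$, and put $s'=\beta-s$. Let $p_\xi,p_\eta$ be the conjugate momenta. Let $p_\xi^jp_\eta^{j'}$ be the monomial of $P$ with the largest $j$. Since $P$ is real, $j\ge j'$, with equality exactly when $P$ is radial.

The formulas in $(*)$ commute with the complex rotations $(\xi,\eta)\mapsto(t\xi,\eta/t)$. Taking the terms of lowest order in $t$, we see that $(\xi^s\eta^{s'},L^ap_\xi^jp_\eta^{j'})$ is admissible. Put
\[ A=\xi p_\xi,\qquad B=\eta p_\eta,\qquad Z=\xi^{s+1}\eta^{s'+1}. \]
The new Hamiltonian is $H=(2AB+Z)/(\xi\eta)$. After multiplying the vector field by $\xi\eta$, the equations are
\[ \dot\xi=2B\xi,\quad\dot\eta=2A\eta,\quad\dot A=2AB-sZ,\quad\dot B=2AB-s'Z. \]
By its two homogeneities, the first integral is a constant times $\xi^{-j}\eta^{-j'}G(A,B,Z)$, where $G$ is a polynomial and $G(A,B,0)=(A-B)^aA^jB^{j'}$.

Write $G=(2AB+Z)^lG_0$ with $l$ maximal. Then $l\le j'$, and $\xi^{l-j}\eta^{l-j'}G_0$ is a first integral. The nonzero polynomial $g=G_0(A,B,-2AB)$ therefore satisfies
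\[ AB\bigl((1+s)g_A+(1+s')g_B\bigr)=\bigl((j-l)B+(j'-l)A\bigr)g. \]
Let $A^k$ and $B^{k'}$ be the highest powers of $A$ and $B$ dividing $g$. Then
\[ (1+s)k=j-l,\qquad(1+s')k'=j'-l. \]
If $s$ is irrational, then $j=l\le j'$, so $P$ is radial. If $P$ is radial, then $j=j'$. One of $s,s'$ is irrational, so $l=j$. The first integral $G_0$ is then a multiple of $A-B$, which forces $s=s'$.
\end{proof}

\subsection{Identification of the potential}

\paragraph{The case $a=0$.}
Discard the zero terms in \eqref{sum}. Each remaining $U_j$ is an extreme part at $\ell_j=0$. By Lemma \ref{sing}, this direction is not isotropic and $U_j=c_j\ell_j^\beta$.

Put $\pi_j=\bk_j\cdot\bp$. The relation $R_\phi(\bk_j)=0$ says that $Q_j=(\bk_j\cdot\nabla P)/\pi_j$ is a polynomial. Thus $F_{d-2}=\sum c_j\ell_j^\beta Q_j$.

Suppose that there are at least two terms, and apply $\mathcal T$ to the equation $l=2$ of \eqref{rec}. The products $\ell_j^\beta\ell_k^\beta$ with $j\le k$ are linearly independent over rational functions. So the contribution of each pair vanishes separately; take the pair $1,2$. Up to a common nonzero factor, $\mathcal T$ replaces $\pi_1$ by $\partial_{\ell_2}$ and $\pi_2$ by $-\partial_{\ell_1}$. No nonzero operator with constant coefficients annihilates $(\ell_1\ell_2)^\beta$. It follows that
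\[ \pi_1\,\bk_2\cdot\nabla Q_1=\pi_2\,\bk_1\cdot\nabla Q_2. \]
Differentiating $\pi_jQ_j=\bk_j\cdot\nabla P$ turns this into
\[ (\bk_1\cdot\bk_2)(Q_1-Q_2)=0. \]
If $Q_1=Q_2$, then $\nabla P=Q_1\bp$ and $P$ is radial, which is excluded.

So the $\bk_j$ are pairwise orthogonal and non-isotropic, and there are at most two of them. Since $U$ is real, complex conjugation permutes their directions. It cannot exchange two of them, because $\bk\cdot\bar\bk>0$. The directions are therefore real, and $U$ belongs to the second family in \eqref{list}.

\paragraph{The case $a=1$ with $P$ radial.}
Equation \eqref{lin1} reads $(\nabla^2)^{e/2}U_\theta=0$. Its solutions are spanned by $r^\beta$ and the monomials $\xi^l\eta^{\beta-l}$, $\xi^{\beta-l}\eta^l$ with $0\le l<e/2$. At $\xi=0$ these have $y=\frac12$, $0$ and $1$ respectively. By Lemma \ref{sing}, both extreme parts have $y=\frac12$. Hence $U=cr^\beta$.

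\paragraph{The case $a=1$ with $P$ not radial.}
By Lemma \ref{sing}, at the isotropic directions only $y=0$ occurs in \eqref{branch}, for every branch.

Choose coordinates in which $x=\infty$ is an ordinary direction. Let $W$ be the finite-dimensional span of all branches of $u$. A large loop acts on $W$ as the scalar $e^{2\pi i\beta}$, so its determinant is not a root of unity. Hence some local monodromy has an eigenvalue that is not a root of unity. So at some direction, necessarily non-isotropic, a branch has an extreme part with $y\ne0$.

Move this direction to $q_2=0$. By Lemma \ref{sing}, $P=cp_2^\nu\|\bp\|^{2j}$ and $\nu y=\nu+1$. Since $y$ is an integer, $\nu=1$. The only non-isotropic linear factor of the real polynomial $P$ is real, so the rotation can be taken real. Equation \eqref{lin1} becomes
\[ (\nabla^2)^jS=0,\qquad S=\partial_1U_\theta+(\beta+1)\partial_2U. \]
Thus $S$ is a linear combination of $\xi^{\beta-1-l}\eta^l$ and $\xi^l\eta^{\beta-1-l}$ with $0\le l<j$. The potential has no irrational exponent at the isotropic directions, so $S=0$.

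This is a second-order equation. It has the independent solutions $(r\pm q_1)^{\beta+1}/r$, since by \eqref{ints} these are admissible with $Lp_2$. Hence $U$ belongs to the third family in \eqref{list}. \qed

\section{APPLICATION}

\paragraph{The isosceles three-body problem}
In the normalization of \cite{S}, with mass ratio $\alpha>0$, the potential is
\[ U=-\frac1{q_1}-\frac{4\alpha^{3/2}}{\sqrt{\alpha q_1^2+(\alpha+2)q_2^2}}\qquad(q_1>0). \]
Here $\beta=-1$, $V(0)=-1-4\alpha$, $V'(0)=0$ and $V''(0)=7$. By Theorem \ref{th2}, there is no real-meromorphic first integral independent of $H$ for any $\alpha>0$. The criterion of \cite{S} covers $\alpha<55/4$.

\paragraph{Yoshida's quartic potential}
Let
\[ U=-\tfrac14(q_1^4+q_2^4)-\tfrac\varepsilon2q_1^2q_2^2 . \]
The criterion of \cite{S} covers $\varepsilon<-1/8$ and $\varepsilon>25/7$. We show that an additional real-meromorphic first integral exists exactly when $\varepsilon\in\{0,1,3\}$.

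Put $\lambda=1+V''/(4V)$ at a critical point, so that $\lambda=2\Delta_1^2-\frac18$. Theorem \ref{th1} requires $\langle\Delta_1\rangle\in\{\frac14,\frac13,\frac12\}$. All allowed $\lambda$ are thus nonnegative multiples of $\frac1{72}$, and those not exceeding $1$ are $0,\frac7{72},\frac38,\frac{55}{72},1$.

At $\theta=0$ we have $\lambda=\varepsilon$, so $\varepsilon\ge0$. Then $V(\pi/4)<0$, and the value $\lambda'$ at $\theta=\pi/4$ satisfies $(1+\lambda)(1+\lambda')=4$. One of $\lambda,\lambda'$ is at most $1$. The five possibilities make the other equal to $3$, $\frac{209}{79}$, $\frac{21}{11}$, $\frac{161}{127}$ or $1$. Only the first and last are allowed, so $\varepsilon\in\{0,1,3\}$. These three cases are separable.

\section{COMPARISON WITH EARLIER CRITERIA}

The Yoshida coefficients at $\bc$ are $\lambda_j=1+\mu_j/(\beta V(\bc))$. In terms of them, conditions 1 and 2 of Theorem \ref{th1} read
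\[ \lambda_j=k+\tfrac\beta2k(k-1),\qquad\lambda_j=\tfrac12\Bigl(\frac{\beta-1}\beta+k(k+1)\beta\Bigr)\qquad(k\in\Z). \]
These are the two infinite families of \cite{MR2}, and condition 3 gives the sporadic rows.

\paragraph{Homogeneous degree}
The tables of \cite{MR2,MP} concern integer and rational degrees. Theorem \ref{th1} also covers irrational degrees, and for these Theorem \ref{th3} gives a necessary and sufficient condition in the plane. When $2/\beta$ is an odd integer, Kimura's theorem imposes no condition.

\paragraph{Degrees of freedom}
Theorems \ref{th1} and \ref{th2} hold for every $n\ge2$, whereas \cite{S} treats $n=2$. For $n=2$, integer degrees and complex-meromorphic first integrals, Theorem \ref{th2} is due to Combot \cite{C1,C2}. We followed his strategy of showing first that the extremum is degenerate.

\paragraph{Critical points}
We use one real critical point with negative value, and only the germ of $V$ there. The complex theory can also use positive and non-real critical points. Remark 2 shows that positive ones do not in general obstruct real first integrals.

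\paragraph{Class of functions}
Our first integrals need only be defined on a real neighbourhood of $\Pi$, with no condition as $r\to0$ or at infinity. In \cite{S} the poles of a real-meromorphic function form a discrete set. A first integral of that kind is analytic near $\Pi$, since its poles form an invariant set and there are no equilibria near $\Pi$. So all three theorems cover the class of \cite{S}. Theorems \ref{th1} and \ref{th2} allow arbitrary real-meromorphic functions, while Theorem \ref{th3} is proved only for real-analytic ones.

\paragraph{Proof methods}
The use of McGehee's coordinates for this problem comes from \cite{S}, and the reduction to a hypergeometric equation from \cite{Y87}. The idea of making complex monodromy act on real first integrals is Ziglin's \cite{Z97}; he used loops that stay close to real orbits. In Lemma \ref{ext} the two zero-energy homothetic orbits control the two finite singular points of \eqref{nve}, and this gives the extension to the whole complex orbit. Section 5 starts from the classical recursion for polynomial first integrals \cite{H}, and the irrationality of $\beta$ allows all degrees in the momenta to be treated at once.

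\end{document}
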